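\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\B{\mathbb B}
\newcommand\cO{\mathcal O}
\newcommand\cH{\mathcal H}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\dist{dist}

\title[Removable sets for holomorphic extension]
{Weak pseudoconcavity, holomorphic extension and the sharp size of removable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32V25, 32V10, 32D20, 32F10}
\keywords{Weak pseudoconcavity, $CR$ singularity, holomorphic extension, Hausdorff measure}

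\begin{document}

\begin{abstract}
We consider locally approximable $CR$ functions on a weakly $q$-pseudoconcave set on which holomorphic functions are determined by their restrictions. If they extend holomorphically at all points outside a closed set $E$ of zero $(2q-1)$-dimensional Hausdorff measure, then they extend at all points. The exponent is optimal, even for smooth submanifolds. For real-analytic submanifolds whose $CR$ singularities lie in $E$, the optimal exponent is $2q$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

It has been known since Kneser and Lewy that pseudoconcavity can force $CR$ functions to extend holomorphically to a full ambient neighbourhood. Strictly pseudoconcave $CR$ manifolds of any codimension have this \emph{holomorphic extension property} \cite{BP}, and so do various weakly pseudoconcave ones \cite{AHNP,NP15}. Much less is known at $CR$ singularities, where even the notion of $CR$ function has several variants \cite{LNR}.

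Nacinovich and Porten \cite{NP} introduced locally approximable $CR$ functions, $LACR$ for short, and studied the following problem. If a smooth weakly $q$-pseudoconcave submanifold $M$ has the holomorphic extension property outside a closed set $E$, does it have this property on $E$? Their answer is positive when $E$ is discrete \cite[Thm.~6.1]{NP}. It is also positive when $E$ contains the $CR$ singularities and has transversal complex dimension less than $q$ \cite[Thm.~6.7]{NP}. The latter condition requires each point of $E$ to be isolated in a complex slice of codimension less than $q$. For a submanifold $E$, it limits the real dimension to $2q-2$.

In this paper we determine how large $E$ may be. Our main result, Theorem~\ref{main}, gives a positive answer whenever
\[
\cH^{2q-1}(E)=0,
\]
where $\cH^s$ denotes Hausdorff measure. It also gives a positive answer under a slicing condition weaker than theirs and, for $q\ge2$, whenever $E$ contains no weakly $(q-1)$-pseudoconcave set. This covers totally real submanifolds of any dimension. The manifold $M$ may be replaced by a locally closed set, and $E$ need not contain the $CR$ singularities. We keep, in a set-theoretical form, the genericity assumption of \cite[Thm.~6.1]{NP}, on whose proof \cite[Thm.~6.7]{NP} rests.

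Nonempty weakly $q$-pseudoconcave sets have dimension at least $2q$, so one might expect that $2q-1$ can be replaced by $2q$. This is false. In Theorem~\ref{sharp} we construct a smooth weakly $q$-pseudoconcave submanifold on which extension fails exactly along a copy of $[0,1)\times\C^{q-1}$. The example also shows that the propagation theorem of Hanges and Treves \cite{HT} breaks down on complex curves of $CR$ singular points.

In \S\ref{s4} we show that the exponent $2q$ does suffice on generic $CR$ manifolds. It also suffices on real-analytic submanifolds whose $CR$ singularities lie in $E$, and an algebraic example shows that there it is optimal. One case remains undecided. If $M$ is only smooth and $E$ is required to contain all $CR$ singularities, we only know that the best exponent lies between $2q-1$ and $2q$.

The use of Baire's theorem, and of the maximum principle for Taylor coefficients on slices, comes from \cite{NP}. Weakly pseudoconcave sets are the local maximum sets studied by S{\l}odkowski \cite{Sl}. The main new tools are a differential inequality for the radius of convergence (\S\ref{s4}) and a plurisubharmonic construction at infinitely many scales (\S\ref{s5}).

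\section{Set-theoretical pseudoconcavity and slices}

Our questions are local, so we work in $\C^n$. For a smooth real function $g$ and $\tau\in\C^n$ we write
\[
g_\tau=\sum\frac{\partial g}{\partial z_j}\tau_j,\qquad
Lg(\tau)=\sum\frac{\partial^2g}{\partial z_j\partial\bar z_k}\tau_j\bar\tau_k .
\]
For a locally closed set $A$, let $\cO_A$ be the sheaf of germs of restrictions to $A$ of holomorphic functions. Throughout, $1\le q\le n$.

\begin{defn}[\cite{NP}]
The set $A$ is \emph{$q$-pseudoconvex} at $p\in A$ if there is a smooth real function $\varrho$ near $p$ such that $\varrho|_A$ has a local maximum at $p$ and $L\varrho$ has at least $n-q+1$ positive eigenvalues at $p$. It is \emph{weakly $q$-pseudoconcave} if it has no such point.
\end{defn}

A locally closed union of $q$-dimensional complex manifolds is weakly $q$-pseudoconcave. Let $M=\{\rho=0\}$ be a smooth submanifold, where $\rho=(\rho_1,\dots,\rho_k)$ is a real submersion. Put
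\[
H_x=\ker\partial\rho(x),\qquad \rho_c=\sum c_j\rho_j .
\]
Then $M$ is weakly $q$-pseudoconcave if and only if, for all $x\in M$ and $c\in\R^k$, we have $L\rho_c\le0$ on some $q$-dimensional subspace of $H_x$ \cite[Prop.~1.7]{NP}. It is \emph{generic} at $x$ if $\partial\rho(x)\colon\C^n\to\C^k$ is onto.

We need the following form of the maximum principle of \cite{NP,Sl}.

\begin{lem}\label{max}
Let $A$ be weakly $q$-pseudoconcave, $V\Subset A$ relatively open and $x\in V$. Let $Y$ be the fibre through $x$ of a holomorphic map $\pi$ from a neighbourhood of $\overline V$ to $\C^{q-1}$. Then $\partial V\cap Y\neq\emptyset$, and
\[
|g(x)|\le\max_{\partial V\cap Y}|g|
\]
for every section $g$ of $\cO_A$ near $\overline V\cap Y$. Here $\partial V$ is the boundary in $A$.
\end{lem}

\begin{proof}
Intersecting $V$ with a thin neighbourhood of $Y$, we may assume that $g$ is defined near $\overline V$. Suppose that the statement fails. For small $\varepsilon>0$ and large $C$, the function
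\[
|g(y)|^2+\varepsilon|y|^2-C|\pi(y)-\pi(x)|^2
\]
then attains its maximum over $\overline V$ in $V$. Its Levi form is positive on $\ker d\pi$, which has dimension at least $n-q+1$. This is a contradiction.
\end{proof}

We also use Shiffman's slicing lemma \cite{Sh}: \emph{if $s>0$, $\cH^{2d+s}(S)=0$ and $p\in\C^n$, then $\cH^s(S\cap Y)=0$ for some complex affine subspace $Y\ni p$ of codimension $d$.}

\begin{lem}\label{meas}
A nonempty weakly $q$-pseudoconcave set $S$ has $\cH^{2q}(S)>0$.
\end{lem}

\begin{proof}
Otherwise take $p\in S$ and $Y\ni p$ of codimension $q-1$ with $\cH^2(S\cap Y)=0$. Let $V=S\cap B(p,r)\Subset S$. Each coordinate maps $\overline V\cap Y$ onto a compact set of zero area. By the Hartogs--Rosenthal theorem, $r^2-|y-p|^2$ is therefore a uniform limit on $\overline V\cap Y$ of functions holomorphic near this set. This contradicts Lemma~\ref{max}.
\end{proof}

\section{Locally approximable $CR$ functions}

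The sheaf $\tilde\cO_A$ of \emph{$LACR$ functions} is the smallest sheaf of continuous functions on $A$ that contains $\cO_A$ and is closed under locally uniform limits \cite{NP}. The set $A$ has the \emph{holomorphic extension property} at $p$ if $\tilde\cO_{A,p}=\cO_{A,p}$.

We call $A$ a \emph{uniqueness set} if a holomorphic function on a domain vanishes identically whenever it vanishes on a nonempty open subset of $A$. A submanifold that is generic on a dense subset is a uniqueness set.

Let $A$ be a uniqueness set, $U\subset A$ open and $f\in\cO_A(U)$. At each $x\in U$, the function $f$ is the restriction of a unique holomorphic germ $f_x$. The Taylor coefficients of $f_x$, as functions of $x$, again belong to $\cO_A(U)$. We denote by $r_f(x)\in(0,\infty]$ the radius of the largest ball about $x$ to which $f_x$ extends holomorphically.

\begin{defn}\label{NU}
We write $x\in U\setminus N_U$ if there is $r>0$ such that $A\cap B(x,r)\subset U$ and every $f\in\cO_A(U)$ agrees on $A\cap B(x,r)$ with a function $F$ holomorphic on $B(x,r)$.
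\end{defn}

The set $N_U$ is closed in $U$. In the terminology of \cite{LNR}, it is the set where fixed-neighbourhood extension fails for $\cO_A(U)$.

\begin{lem}\label{basic}
Let $A$ be a uniqueness set, $U\subset A$ open and $x\in U$.
\begin{enumerate}
\item[(a)] In Definition~\ref{NU} we have $|F|\le\sup_U|f|$.
\item[(b)] If $A$ has the holomorphic extension property at $x$, then $x\notin N_U$.
\item[(c)] Let $W\subset A$ be open. If $N_U=\emptyset$ for all open $U\subset W$, then $A$ has the holomorphic extension property on $W$.
\item[(d)] If $A$ is a submanifold and $\inf_{f\in\cO_A(U)}r_f(x)>0$, then $x\notin N_U$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $|c|>\sup_U|f|$, then $1/(f-c)$ has an extension $G$ to $B(x,r)$. By uniqueness $G\,(F-c)=1$, so $F$ omits the value $c$.

(b) Let $\mathcal F$ be the closure of $\cO_A(U)$ in the Fr\'echet space $\mathcal C(U)$. For large $j$, the pairs $(u,F)\in\mathcal F\times\cO(B(x,1/j))$ that agree on $A\cap B(x,1/j)$ form a Fr\'echet space. By hypothesis, the projections of these spaces cover $\mathcal F$. By the theorems of Baire and Banach, one of the projections is onto.

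(c) By (a), uniform convergence on $U$ implies uniform convergence of the extensions on a fixed ball about each point. Hence $\cO_A$ is already closed under locally uniform limits over $W$.

(d) All germs $f_x$ extend to functions $F$ on one ball $B(x,r)$. Let $V\subset U\cap B(x,r)$ be a connected open neighbourhood of $x$ in $A$. The set of $y\in V$ at which $f_y$ is the germ of $F$ is open and closed in $V$. Hence $f=F$ on $V$, for every $f$.
\end{proof}

\begin{lem}\label{hull}
For each compact $K\subset U\setminus N_U$ there is $r>0$ with the following property. If $x\in U$ and $|g(x)|\le\max_K|g|$ for all $g\in\cO_A(U)$, then $r_f(x)\ge r$ for all $f\in\cO_A(U)$.
\end{lem}

\begin{proof}
By compactness there is $s>0$ such that every $f_y$, $y\in K$, extends to the polydisc of radius $s$ about $y$, with a bound $C_f$ independent of $y$. The Taylor coefficients of order $j$ are bounded by $C_fs^{-j}$ on $K$, and hence at $x$. Take $r=s$.
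\end{proof}

\section{Holomorphic extension across small sets}

We first show that slices of $N_U$ cannot have trivial components.

\begin{thm}\label{slices}
Let $A$ be a weakly $q$-pseudoconcave uniqueness set, $U\subset A$ open and $p\in N_U$. Let $Y$ be the fibre through $p$ of a holomorphic map $\pi$ from a neighbourhood of $p$ to $\C^{q-1}$. Then $\{p\}$ is not a connected component of $N_U\cap Y$.
\end{thm}

\begin{proof}
Suppose that it is. Since $N_U\cap Y$ is locally compact, $p$ has arbitrarily small compact open neighbourhoods in it. So every open neighbourhood $U'\subset U$ of $p$ contains an open $V\Subset U'$ with $p\in V$ and $\partial V\cap Y\cap N_U=\emptyset$. For small $\delta>0$ put
\[
K=\partial V\cap\{|\pi-\pi(p)|\le\delta\},\qquad V'=V\cap\{|\pi-\pi(p)|<\delta\}.
\]
Then $K$ is a compact subset of $U'\setminus N_U$, and Lemma~\ref{max} gives
\begin{equation}\label{VK}
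\sup_{V'}|g|\le\max_K|g|\qquad\text{for all } g\in\cO_A(U').
\end{equation}

Take first $U'=U$. By Lemma~\ref{hull} there is $r>0$ such that $A\cap B(p,r)\subset U$ and $r_f\ge2r$ on $A\cap B(p,r)$, for all $f\in\cO_A(U)$.

Now take $U'=A\cap B(p,r)$, with new sets $K$ and $V'$. For $f\in\cO_A(U)$ and $y\in U'$, the germ $f_y$ extends to $B(y,2r)$. Let $F_y$ be the restriction of this extension to $B(p,r)$. The map $y\mapsto F_y$ is locally constant. Hence
\[
P_f=\{y\in U' : F_y\ne F_p\}
\]
is open and closed in $U'$, and its indicator function belongs to $\cO_A(U')$.

Cover $K$ by finitely many balls $B_l\subset B(p,r)$ as in Definition~\ref{NU}. For every $f$, the function $F_y$ is independent of $y\in A\cap B_l$. So only finitely many sets $P_f\cap K$ occur as $f$ varies. Applying \eqref{VK} to differences of indicator functions, we see that only finitely many sets $P_f\cap V'$ occur. Each is closed in $V'$ and misses $p$. Hence there is a ball about $p$ in which every $f$ agrees with its $F_p$. This contradicts $p\in N_U$.
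\end{proof}

\begin{thm}\label{main}
Let $A$ be a weakly $q$-pseudoconcave uniqueness set with the holomorphic extension property outside a relatively closed set $E$. Assume one of the following:
\begin{enumerate}
\item[(i)] every $p\in E$ lies on a complex submanifold $Y$ of codimension less than $q$ such that $\{p\}$ is a component of $E\cap Y$;
\item[(ii)] $\cH^{2q-1}(E)=0$;
\item[(iii)] $q\ge2$, and $E$ contains no nonempty locally closed weakly $(q-1)$-pseudoconcave set.
\end{enumerate}
Then $A$ has the holomorphic extension property at all points.
\end{thm}

\begin{proof}
By Lemma~\ref{basic}, we have $N_U\subset E$ for every open $U$, and it suffices to show that $N_U=\emptyset$. In case (i) this follows at once from Theorem~\ref{slices}. Condition (ii) implies (i) by Shiffman's lemma, since sets of zero length are totally disconnected.

Assume (iii) and $N_U\ne\emptyset$. Then $N_U$ is $(q-1)$-pseudoconvex at some point $p$. The corresponding function $\varrho$ is strictly plurisubharmonic near $p$ on an affine subspace $Y'\ni p$ of codimension $q-2$. Let $h$ be its Levi polynomial at $p$, with $h(p)=0$. On $Y=Y'\cap\{h=0\}$, the function $\varrho$ has a strict local minimum at $p$. Hence $p$ is isolated in $N_U\cap Y$, contrary to Theorem~\ref{slices}.
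\end{proof}

For submanifolds and $q=1$, pseudoconcavity need not be assumed.

\begin{cor}
Let $M$ be a smooth submanifold that is generic on a dense subset. If $M$ has the holomorphic extension property outside a closed totally disconnected set $E$, then it has this property everywhere.
\end{cor}

\begin{proof}
It suffices to show that $M$ is weakly $1$-pseudoconcave. Otherwise some $\rho_c+C|\rho|^2$ is strictly plurisubharmonic near a point of $M$. At a nearby point $x\in M\setminus E$, its Levi polynomial yields a holomorphic $h$ with $h(x)=0$ and $\re h>0$ on $M\setminus\{x\}$ near $x$. The $LACR$ functions $h^{1/j}=\lim_{\varepsilon\downarrow0}(h+\varepsilon)^{1/j}$ all extend holomorphically at $x$. By uniqueness, $h$ vanishes to infinite order at $x$, which is absurd.
\end{proof}

\section{Generic and real-analytic submanifolds}\label{s4}

In this section $M$ is a smooth weakly $q$-pseudoconcave submanifold that is generic on a dense subset, and $U\subset M$ is open. Locally $M=\{\rho=0\}$, and we work in a fixed compact part of such a chart. Let $\sigma(x)$ be the smallest of the $k$ singular values of $\partial\rho(x)$. Then $\Sigma=\{x\in M:\sigma(x)=0\}$ is the set of $CR$ singularities.

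\subsection{An inequality for the radius of convergence}

\begin{lem}\label{touch}
There is a constant $C_0$ with the following property. Let $f\in\cO_M(U)$ and $x\in U$. Let $\phi>0$ be smooth near $x$, with $|\nabla\phi(x)|\le1$ and $|\nabla^2\phi(x)|\le1$. Assume that $\phi\le r_f$ on $M$ near $x$, with equality at $x$. Then $H_x$ has a $q$-dimensional subspace whose unit vectors $\tau$ satisfy, at $x$,
\begin{align}
L\phi(\tau)&\le|\phi_\tau|^2/\phi,\label{in1}\\
L\phi(\tau)&\le C_0|\phi_\tau|/\sigma\qquad\text{if }\ C_0|\nabla\phi|<\sigma.\label{in2}
\end{align}
\end{lem}

\begin{proof}
Put $r=\phi(x)$ and extend $f_x$ to a function $F$ on $B(x,r)$. For $y\in B(x,r)$, let $d(y)$ be the radius of the largest ball about $y$ to which the germ of $F$ at $y$ extends. The function $d$ is $1$-Lipschitz. Since domains of existence are pseudoconvex, $-\log d$ is plurisubharmonic.

There is a unit vector $e$ such that $F$ does not extend across $x+re$. Then $d(x+se)=r-s$ for $0<s<r$. For $x'\in M$ near $x$ we have $d(x')=r_f(x')$, and therefore
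\begin{equation}\label{lip}
\phi(x')-|y-x'|\le d(y),
\end{equation}
with equality for $x'=x$, $y=x+se$. Differentiating in $x'$ gives
\begin{equation}\label{conormal}
d\phi(x)+\re\langle\,\cdot\,,e\rangle=d\rho_c(x),
\end{equation}
where $c$ is independent of $s$ and $|c|\le C$. Choose a $q$-dimensional subspace of $H_x$ on which $L\rho_c\le0$, and let $\tau$ be a unit vector in it.

Let $\alpha\in\C^n$ and $b\in\C$ satisfy $\partial\rho(\alpha)=b\,\overline{\partial\rho(e)}$. Then
\[
v(\lambda)=\lambda\alpha-\bar\lambda\bar be\in T_xM\qquad\text{for all }\lambda\in\C .
\]
So there is a smooth map $x(\lambda)=x+v(\lambda)+\xi(\lambda)$ into $M$ with $\xi=O(|\lambda|^2)$. Put
\[
\ell=\phi_\alpha-b\,\overline{\phi_e},\qquad y(\lambda)=x+se+\lambda\alpha+\lambda(2\ell-b)e .
\]
We have $d\phi(v(\lambda))=2\re(\lambda\ell)$ and
\[
y(\lambda)-x(\lambda)=\bigl(s+2\re(\lambda\ell)+2i\im(\lambda(\ell-b))\bigr)e-\xi(\lambda).
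\]
Let $Q$ be the quadratic Taylor term of $\phi-\rho_c$ at $x$. Using \eqref{conormal} and $\rho_c(x(\lambda))=0$, we find
\begin{align*}
G(\lambda)&:=\phi(x(\lambda))-|y(\lambda)-x(\lambda)|\\
&\phantom{:}=r-s+Q(v(\lambda))-\tfrac2s\bigl(\im(\lambda(\ell-b))\bigr)^2+O(|\lambda|^3).
\end{align*}
By \eqref{lip}, $-\log G$ majorizes the subharmonic function $-\log d(y(\lambda))$, with equality at $0$. Since $dG(0)=0$, it follows that $\Delta G(0)\le0$. Letting $s\to r$, we obtain
\begin{equation}\label{master}
\partial_\lambda\partial_{\bar\lambda}\,Q(v(\lambda))\le|\ell-b|^2/r .
\end{equation}

For $\alpha=\tau$ and $b=0$ the left side is $L\phi(\tau)-L\rho_c(\tau)$. This gives \eqref{in1}.

For \eqref{in2}, choose $\nu$ with $\partial\rho(\nu)=\overline{\partial\rho(e)}$ and $|\nu|\le C/\sigma$, and take $\alpha=\tau+b\nu$. Then $\ell=\phi_\tau+b(\phi_\nu-\overline{\phi_e})$. If $C_0$ is large, the equation $\ell=b$ has a solution with $|b|\le2|\phi_\tau|\le\sigma$. For this $b$ the right side of \eqref{master} vanishes. The left side differs from $L\phi(\tau)-L\rho_c(\tau)$ by at most $C|b|/\sigma$. This proves \eqref{in2}.
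\end{proof}

\subsection{Removal of pseudoconvex points}
The barrier in the next proof plays the role of the $\log\log$ majorant in the theorem of Levinson and Domar \cite{Do}.

\begin{prop}\label{barrier}
Let $p\in U$. Let $\varrho$ be a smooth real function near $p$ such that $\varrho(p)=0$ and $L\varrho$ has at least $n-q+1$ positive eigenvalues at $p$. Assume that, near $p$,
\[
N_U\subset\{\varrho\le0\}\qquad\text{and}\qquad\sigma\ge c_0|\varrho|^\gamma\ \text{ on }M,
\]
for some $c_0>0$ and $\gamma\ge0$. Then $p\notin N_U$.
\end{prop}

\begin{proof}
Let $p=0$. Rescale $\varrho$ and choose a small ball $B=B(0,2R)$ such that $M\cap\overline B$ is a compact subset of $U$ and the hypotheses hold on $\overline B$. We may also arrange that, on $\overline B$, we have $|\varrho|\le1/10$ and $L\varrho(\tau)\ge2|\tau|^2$ for $\tau$ in a fixed subspace $Y$ of dimension $n-q+1$.

We choose, in this order, a large $m\ge\max(2,2\gamma)$, a small $\delta>0$ and a small $\varepsilon>0$. Put
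\[
\theta=\delta(R^2-|x|^2)^3,\qquad h=\sqrt{\varrho^2+\theta^4},\qquad\chi=\theta+2\varrho+h .
\]
Let $\phi=\varepsilon\exp(-\chi^{-m})$ where $\chi>0$, and $\phi=0$ elsewhere. We claim that $\phi\le r_f$ on $M\cap\overline B$ for every $f\in\cO_M(U)$. Since $\phi(0)>0$, Lemma~\ref{basic}(d) then finishes the proof.

We have $\chi\le1/2$ and $\chi\le4\sqrt h$. On $\{\chi>0\}$, therefore, $\chi$ is smooth, with bounded gradient and second derivatives $O(\chi^{-2})$. It follows that
\begin{equation}\label{small}
|\nabla\phi|+|\nabla^2\phi|\le C_{m,\delta}\,\varepsilon\chi^{2\gamma}.
\end{equation}
On $\partial B$ we have $\theta<0$, so $\chi\ge0$ implies $\varrho>0$ there. Thus the compact set $M\cap\partial B\cap\{\chi\ge0\}$ misses $N_U$. For small $\varepsilon$, all $r_f$ exceed $\varepsilon$ on this set.

Suppose that the claim fails for some $f$. After decreasing $\varepsilon$, the function $\phi$ touches $r_f$ from below at a point $x\in M\cap B$ with $\chi(x)>0$. The subspace given by Lemma~\ref{touch} contains a unit vector $\tau\in Y$. We evaluate all Levi forms at $x$ on this vector. Differentiation gives
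\[
Lh=\frac{\varrho L\varrho+\theta^2L(\theta^2)}{h}+\frac{|\theta^2\varrho_\tau-2\varrho\theta\theta_\tau|^2}{h^3}.
\]
Hence, for small $\delta$,
\begin{equation}\label{Lchi}
L\chi\ge1+|\theta^2\varrho_\tau-2\varrho\theta\theta_\tau|^2/h^3 .
\end{equation}
Moreover $\phi_\tau=m\chi^{-m-1}\chi_\tau\,\phi$ and
\begin{equation}\label{Lphi}
L\phi=m\chi^{-m-1}\phi\,\Bigl(L\chi-(m+1)\chi^{-1}|\chi_\tau|^2+m\chi^{-m-1}|\chi_\tau|^2\Bigr).
\end{equation}
So \eqref{in1} reads
\begin{equation}\label{first}
\chi\,L\chi\le(m+1)|\chi_\tau|^2 .
\end{equation}

\emph{Case $|\varrho(x)|>\theta(x)^2$.} Here $\chi^2\le16\sqrt2\,|\varrho|$. Hence $\sigma\ge c_1\chi^{2\gamma}$, with $c_1>0$ independent of $m$ and $\delta$. By \eqref{small}, inequality \eqref{in2} applies when $\varepsilon$ is small. Since $\chi^{-m}\ge4$, it gives, together with \eqref{Lphi},
\[
\tfrac m2\chi^{-m-1}|\chi_\tau|^2\le(C_0/c_1)\,\chi^{-2\gamma}|\chi_\tau| .
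\]
By \eqref{Lchi} and \eqref{first} we have $|\chi_\tau|^2\ge\chi/(m+1)$. Hence $m/(2\sqrt{m+1})\le C_0/c_1$, which is false for large $m$.

\emph{Case $|\varrho(x)|\le\theta(x)^2$.} Here $\theta^2\le h\le\sqrt2\,\theta^2$. Since $\chi>0$, we get $\theta>0$ and $\chi\ge\theta/2$. Also
\[
|\theta_\tau|^2\le C\delta\theta,\qquad|\chi_\tau|\le3|\varrho_\tau|+2|\theta_\tau| .
\]
From \eqref{Lchi} we obtain $L\chi\ge1-4|\theta_\tau|^2+|\varrho_\tau|^2/(6\theta^2)$. So \eqref{first} implies
\[
\frac\theta4+\frac{|\varrho_\tau|^2}{12\,\theta}\le C(m+1)\bigl(\delta\theta+|\varrho_\tau|^2\bigr).
\]
As $\theta\le\delta R^6$, this is false for small $\delta$.
\end{proof}

\begin{thm}\label{analytic}
For every open $U\subset M$, the set $N_U\setminus\Sigma$ is weakly $q$-pseudoconcave.

Assume moreover that $\Sigma=\emptyset$, or that $M$ is real-analytic and $\dim\Sigma<2q$. Let $E\subset M$ be a closed set that contains no nonempty locally closed weakly $q$-pseudoconcave set. If $M$ has the holomorphic extension property outside $E$, then it has this property everywhere.
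\end{thm}

\begin{proof}
The first statement is Proposition~\ref{barrier} with $\gamma=0$. Since $N_U\subset E$, it implies $N_U\subset\Sigma$. By Lemma~\ref{basic}(c), this settles the case $\Sigma=\emptyset$.

In the real-analytic case, $\Sigma$ is locally the zero set of the analytic function $\det(\partial\rho\,\partial\rho^*)\le C\sigma^2$ on $M$. By stratification \cite{BM}, there is a closed $\Sigma'\subset\Sigma$ with $\cH^{2q-1}(\Sigma')=0$ such that $\Sigma\setminus\Sigma'$ is empty or an analytic submanifold of dimension $2q-1$.

Near $p\in\Sigma\setminus\Sigma'$, let $\varrho$ be the sum of the squares of analytic defining functions of $\Sigma$. The form $L\varrho$ is nonnegative at $p$. Its kernel is the complex tangent space of $\Sigma$, which has dimension at most $q-1$. The {\L}ojasiewicz inequality \cite{BM} gives $\sigma\ge c_0\varrho^\gamma$ on $M$ near $p$. So $p\notin N_U$ by Proposition~\ref{barrier}.

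Thus $N_U\subset\Sigma'$. Theorem~\ref{slices} and Shiffman's lemma give $N_U=\emptyset$, and Lemma~\ref{basic}(c) concludes the proof.
\end{proof}

By Lemma~\ref{meas} we obtain:

\begin{cor}\label{twoq}
Let $M$ be real-analytic or everywhere generic. Let $E\supset\Sigma$ be closed, with $\cH^{2q}(E)=0$. If $M$ has the holomorphic extension property outside $E$, then it has this property everywhere.\qed
\end{cor}

\section{Sharpness of the exponents}\label{s5}

\subsection{Graphs foliated by discs}
Both examples are graphs
\[
M=\{(z,t,w): w=\psi(z,t)\}.
\]
Here $z$ lies in the unit disc $\D$, $t$ lies in a ball about $0\in\C^l$, and $w\in\C^N$. The map $\psi$ is smooth, holomorphic in $z$, and vanishes for $t=0$. We put $\Gamma=M\cap\{t=0\}$.

We call $(z,t)$ \emph{nondegenerate} if the $2N\times l$ matrix formed by $\psi_{\bar t}$ and $\psi_{z\bar t}$ has rank $2N$ there.

\begin{lem}\label{graph}
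Suppose that for each $t\ne0$ all but finitely many $(z,t)$ are nondegenerate. Then $M^q=M\times\C^{q-1}$ is weakly $q$-pseudoconcave and generic on a dense open set. For every open $U\subset M^q$ we have $N_U\subset\Gamma\times\C^{q-1}$. Moreover, $N_U$ does not contain the centre of any complex disc in $M^q$ that meets $\Gamma\times\C^{q-1}$ only at its centre.
\end{lem}

\begin{proof}
The manifold $M^q$ is foliated by $q$-dimensional complex manifolds. At a nondegenerate point it is generic, because $\psi_{\bar t}$ has rank $N$.

At such a point, given $\xi\in\C^N\setminus\{0\}$, choose $\theta\in\C^l$ with $\psi_{\bar t}\bar\theta=0$ and $\xi\cdot\psi_{z\bar t}\bar\theta\ne0$. The vectors $\partial/\partial z$ and $\theta$ lift to the complex tangent space. On their span, the Levi form of $\re\,\xi\cdot(\psi-w)$ has a zero diagonal entry and a nonzero off-diagonal entry. So it takes both signs.

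By \cite{BP}, suppose that the Levi form of every nonzero conormal takes both signs at a generic point. Then smooth $CR$ functions on a given neighbourhood of the point extend holomorphically to a fixed ambient neighbourhood. Hence nondegenerate points are not in $N_U$.

By Lemmas~\ref{hull} and \ref{basic}(d), a closed complex disc in $U$ whose boundary misses $N_U$ has its centre outside $N_U$. Applied to small discs in the $z$-direction, this shows that $N_U\subset\Gamma\times\C^{q-1}$. The last statement then follows in the same way.
\end{proof}

\begin{exam}
Let $l=2$, $N=1$ and
\[
\psi=|t_1|^2+|t_2|^2+z\,\bar t_1t_2+z^2\,t_1\bar t_2 .
\]
Then $\psi_{\bar t}=(t_1+zt_2,\ t_2+z^2t_1)$ vanishes only for $t=0$. So the $CR$ singular set of $M^q$ is the $q$-dimensional complex manifold $\Gamma\times\C^{q-1}$. The determinant of $\psi_{\bar t}$ and $\psi_{z\bar t}$ is
\[
2zt_1^2+z^2t_1t_2-t_2^2,
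\]
which is a nonzero polynomial in $z$ when $t\ne0$. By Lemmas~\ref{graph} and \ref{basic}(c), $M^q$ has the holomorphic extension property at all $CR$ regular points.

Since $\re w\ge0$ on $M^q$, the function $\sqrt w=\lim_{\varepsilon\downarrow0}\sqrt{w+\varepsilon}$ is $LACR$. It extends at no $CR$ singular point, because the germ $w$ is not a square. So the exponent in Corollary~\ref{twoq} is optimal for real-analytic submanifolds.
\end{exam}

\subsection{A non-removable set of dimension $2q-1$}

\begin{thm}\label{sharp}
For every $q\ge1$ there is a $\mathcal C^\infty$ weakly $q$-pseudoconcave submanifold of a domain in $\C^{17+q}$, generic on a dense open set, whose holomorphic extension property fails exactly on
\[
E=[0,1)\times\{0\}\times\C^{q-1}.
\]
In particular, condition \textup{(ii)} of Theorem~\ref{main} cannot be weakened even to local finiteness of $\cH^{2q-1}$ on $E$.
\end{thm}

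\begin{proof}
We use Lemma~\ref{graph} with variables
\[
t=(t_1,t_2,t')\in\C^2\times\C^{12},\quad |t|<1,\qquad w=(w_0,w'),\quad w'=(w_1,w_2).
\]
Let $\B$ be the unit ball of the $w$-space and $J=[0,\infty)\subset\C$. Runge's theorem gives the following fact.
\begin{itemize}
\item[(R)] If $0<\epsilon<\epsilon'<1$, one polynomial can approximate any two given constants on the sets $\{|\zeta|\le3,\ \dist(\zeta,J)\le\epsilon\}$ and $\{|\zeta|\le3,\ \dist(\zeta,J)\ge\epsilon'\}$.
\end{itemize}

\emph{Step 1. The first component.}
Choose a smooth $\mu\colon\C\times(0,\infty)\to[0,1]$ that vanishes near $J\times(0,\infty)$, and such that for each $b\notin J$ we have $\mu(b,s)=1$ for all small $s$. For $t\neq0$ put
\[
b(t)=2t_1\bar t_2/|t|^2,\qquad a(t)=-1+\mu(b(t),|t|)\,(b(t)+1).
\]
The set $\overline\D\setminus J$ is star-shaped about $-1$, so $a$ takes its values in it. Choose a smooth $\kappa\colon(0,\infty)\to(0,1/4)$ that tends to $0$ at $0$ so fast that
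\[
\psi_0(z,t)=\kappa(|t|)\,(z-a(t))
\]
extends smoothly by zero to $t=0$.

For each $z\in\D\setminus J$ there is a complex line through $0$ in $\{t'=0\}$ on which $b=z$. Hence
\begin{equation}\label{line}
\psi_0(z,t)=0\quad\text{for all small $t$ on this line.}
\end{equation}

\emph{Step 2. The scales.}
We define sequences $\epsilon_k,\lambda_k,s_k$ decreasing to $0$, starting from $\epsilon_1=1/2$, $\epsilon_2=1/4$, $\lambda_1=1$, $\lambda_2=1/2$ and $s_0=1$. Write
\[
S_k=\{z\in\overline\D:\dist(z,J)\le\epsilon_k\},\qquad T_k=\{s_k\le|t|\le s_{k-1}\}.
\]
At stage $k\ge1$, (R) yields a continuous subharmonic function $\phi_k\ge0$ with $\phi_k=0$ on $\overline\D\setminus S_k$ and $\phi_k\ge4$ on $S_{k+1}$. It is the positive part of the real part of a polynomial. Put
\[
K_k=\max_{\overline\D}\phi_k,\qquad\alpha_k=-1/\log\lambda_{k+1}.
\]
Choose $s_k<s_{k-1}/2$ such that
\begin{equation}\label{deep}
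\alpha_k\log(3\kappa(s))\le-K_k\qquad\text{for }s\le s_k .
\end{equation}
Then choose $\epsilon_{k+2}<\epsilon_{k+1}/2$ and $\lambda_{k+2}<\lambda_{k+1}/2$ such that
\[
\dist(a(t),J)\ge5\epsilon_{k+2},\quad\lambda_{k+2}\le\epsilon_{k+2}\,\kappa(|t|)\qquad\text{for }s_k/2\le|t|\le2 .
\]
In particular, $|\psi_0|\ge4\lambda_{k+2}$ on $S_{k+2}\times T_k$.

\emph{Step 3. The other two components.}
Divide each $[s_k,s_{k-1}]$ into finitely many short closed intervals. Number all of them consecutively $I_1,I_2,\dots$, and let $\mathcal I_k$ be the set of indices belonging to $[s_k,s_{k-1}]$. Fix a value $\kappa_i$ of $\kappa$ on $I_i$.

Choose smooth cutoffs $\chi_i$, equal to $1$ on $I_i$, such that $\chi_i$ and $\chi_j$ have disjoint supports when $|i-j|\ge2$. For $i\in\mathcal I_k$ we may arrange that the support of $\chi_i$ lies in $[s_k/2,2]$, and that $|\kappa/\kappa_i-1|\le\epsilon_{k+2}/2$ on it. Put
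\[
\zeta_i(z,w_0)=z-w_0/\kappa_i .
\]
If $z\in\overline\D$ and $|t|\in\operatorname{supp}\chi_i$, then $\zeta_i(z,\psi_0(z,t))$ is within $\epsilon_{k+2}$ of $a(t)$. Its distance from $J$ is therefore at least $4\epsilon_{k+2}$. On the other hand, on $S_{k+2}\times\{|w_0|\le\lambda_{k+2}\}$ the distance of $\zeta_i$ from $J$ is at most $2\epsilon_{k+2}$. In both cases $|\zeta_i|\le2$.

By (R) there are polynomials $h_i$ with $|h_i|\ge2$ on the second set of values, and as small as we please on a fixed neighbourhood of the first. Define
\[
\psi_\iota=\psi_0\sum_{i\equiv\iota\ (\mathrm{mod}\,2)}\chi_i(|t|)\,h_i\bigl(\zeta_i(z,\psi_0)\bigr),\qquad\iota=1,2 .
\]
Let $\beta_k>0$ be given by $\beta_k\log(\lambda_{k+2}/2)=-1/K_{k+1}$. Take the $h_i$ so small that:
\begin{itemize}
\item $\psi_1$ and $\psi_2$ extend smoothly by zero to $t=0$;
\item $|(\psi_1,\psi_2)|\le\kappa(|t|)/2$;
\item $\beta_k\log|(\psi_1,\psi_2)|<-K_k$ on $\overline\D\times T_k$, for all $k$.
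\end{itemize}

Let $\iota(i)\in\{1,2\}$ have the parity of $i$. The polynomial
\[
F_k(z,w)=\prod_{i\in\mathcal I_k}\bigl(w_{\iota(i)}-w_0\,h_i(\zeta_i(z,w_0))\bigr)
\]
vanishes at $w=(\psi_0,\psi_1,\psi_2)(z,t)$ for $t\in T_k$. If $z\in S_{k+2}$, $|w|=\lambda_{k+2}$ and $|w'|\le\lambda_{k+2}/2$, then each of its factors has modulus at least $2|w_0|-|w'|\ge\lambda_{k+2}/2$.

Let $m_k$ be the maximum of $|F_k|$ on $\overline\D\times\overline\B$. For small $\beta'_k>0$, the plurisubharmonic function
\[
G_k=\max\bigl(\beta_k\log|w'|,\ \beta_k'\log(|F_k|/m_k)\bigr)
\]
is nonpositive on $\overline\D\times\overline\B$, and
\begin{equation}\label{lower}
\begin{gathered}
G_k\ge-1/K_{k+1}\quad\text{on }S_{k+2}\times\{|w|=\lambda_{k+2}\},\\
\text{and wherever }|w'|\ge\lambda_{k+2}/2 .
\end{gathered}
\end{equation}

\emph{Step 4. The manifold.}
Let $\theta\mapsto P_\theta$ be a conjugate-linear isomorphism from $\C^{12}$ onto the space of $\C^3$-valued polynomials in $z$ of degree at most $3$. Put
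\[
\psi=(\psi_0,\psi_1,\psi_2)+\eta(|t|)\,P_{t'}(z).
\]
We take $\eta>0$ smooth on $(0,\infty)$ and so small that $\psi$ is smooth, vanishes for $t=0$, and satisfies, for all $k$,
\begin{equation}\label{props}
\begin{gathered}
|\psi|\le3\kappa(|t|),\qquad|\psi|>\lambda_{k+2}\ \text{ on }S_{k+2}\times T_k,\\
G_k(z,\psi(z,t))<-K_k\ \text{ on }\overline\D\times T_k .
\end{gathered}
\end{equation}
This is possible because, on each compact set $\overline\D\times T_k$, the strict inequalities hold for $\eta=0$. Let $M$ be the graph of $\psi$.

Fix $t\ne0$. Apart from the factor $P_{t'}$, the map $\psi$ depends on $t'$ only through $|t|$. Hence $\psi_{\bar t'}\bar\theta=\eta P_\theta$ for all $\theta\perp t'$. These $P_\theta$ form a subspace of codimension at most one.

On this subspace, the map $P\mapsto(P(z),P'(z))$ is onto $\C^6$ for all $z$ with at most one exception. Indeed, two exceptions would give a linear relation between the $1$-jets of cubic polynomials at two distinct points, and there is no such relation. So Lemma~\ref{graph} applies.

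By \eqref{line}, every point of $\Gamma$ with $z\notin J$ is the centre of a complex disc in $M$ that meets $\Gamma$ only at this point. Hence $N_U\subset E$ for all open $U\subset M^q$. By Lemma~\ref{basic}(c), $M^q$ has the holomorphic extension property outside $E$.

\emph{Step 5. Failure of extension on $E$.}
Put $G_0=0$ and
\[
g_k=\max\bigl(0,\ \phi_k(z)+\alpha_k\log|w|+G_k+K_kG_{k-1}\bigr).
\]
This function is continuous on $\overline\D\times\overline\B$ and plurisubharmonic in the interior. It satisfies $g_k\le K_k$. It vanishes where $z\notin S_k$ and where $G_{k-1}\le-1$.

We claim that $g_k(z,\psi(z,t))=0$ whenever $|\psi(z,t)|<\lambda_k$. We use \eqref{props} in three cases.
\begin{itemize}
\item For $|t|\le s_k$ the claim follows from \eqref{deep}.
\item For $t\in T_k$ we have $G_k<-K_k$, and for $t\in T_{k-1}$ we have $G_{k-1}<-1$.
\item For $t\in T_j$ with $j\le k-2$, the inequality $|\psi|<\lambda_k\le\lambda_{j+2}$ forces $z\notin S_{j+2}$. Hence $z\notin S_k$.
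\end{itemize}

Next consider the set
\[
Z_k=\{z\in S_{k+1},\ |w|=\lambda_{k+1},\ G_k\ge-1\}.
\]
By \eqref{lower}, $K_kG_{k-1}\ge-1$ on $Z_k$, and so $g_k\ge4-3=1$ there. At the other points of $\overline\D\times\{|w|=\lambda_{k+1}\}$, the function $g_{k+1}$ vanishes. Therefore
\begin{equation}\label{glue}
g_{k+1}\le K_{k+1}\,g_k\qquad\text{on }\overline\D\times\{|w|=\lambda_{k+1}\}.
\end{equation}

Set $c_1=1$, $c_{k+1}=c_k/K_{k+1}$, $u_1=g_1$ and
\[
u_{k+1}=\begin{cases}\max(u_k,\ c_{k+1}g_{k+1})&\text{if }|w|<\lambda_{k+1},\\ u_k&\text{otherwise.}\end{cases}
\]
We have $u_k\ge c_kg_k$ on $\{|w|<\lambda_k\}$. By \eqref{glue} and induction, each $u_k$ is continuous and plurisubharmonic on $\D\times\B$. By the claim, $u_k(z,\psi(z,t))=0$ for all $(z,t)$. On the other hand, for $z\in[0,1)$ and $w=(0,\lambda_{k+1},0)$, the point $(z,w)$ lies in $Z_k$ by \eqref{lower}. So $u_k$ is positive there.

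Regard the $u_k$ as functions on the convex domain
\[
X=\D\times\{|t|<1\}\times\B\times\C^{q-1}\supset M^q .
\]
Let $p\in E$, and let $U\Subset M^q$ be an open neighbourhood of $p$. Suppose that $p\notin N_U$. By Lemma~\ref{basic}(a), a ball about $p$ lies in the $\cO(X)$-hull of $\overline U$. This hull coincides with the plurisubharmonic hull \cite[Thm.~4.3.4]{Ho}. So all $u_k$ vanish on the ball, which is impossible because $\lambda_{k+1}\to0$. Hence $p\in N_U$. By Lemma~\ref{basic}(b), the holomorphic extension property fails at $p$.
\end{proof}

\begin{rmk}
Take $q=1$ and $p\in E$, and choose $U\ni p$ so that $U\cap\Gamma$ is a disc. The proof of Lemma~\ref{basic}(b) gives an $LACR$ function on $U$ that does not extend holomorphically at $p$. It does extend at all points of $U\cap\Gamma\setminus E$. On a generic $CR$ manifold this cannot happen, since extendability propagates along connected complex curves \cite{HT}.

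In our example all points of $\Gamma$ are $CR$ singular, in agreement with Theorem~\ref{analytic}. We do not know whether Corollary~\ref{twoq} holds for all smooth $M$.
\end{rmk}

\end{document}
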